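# A Spectral Bound for the Ising Ferromagnet at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saade, Krzakala and Zdeborová bounded the partition function of the Ising ferromagnet on a given graph by a determinant of the non-backtracking operator $B$, provided that $\rho(B)<1$. We remove this high-temperature condition. For all positive couplings and nonnegative fields, the ratio of the partition function to its Bethe approximation is at most an explicit power of a non-backtracking determinant, times an elementary factor. In the ordered phase the couplings in this determinant are renormalized by belief propagation. On a cubic graph with uniform couplings, the error of the Bethe free energy is then controlled by the number of spanning trees alone. For typical cubic graphs it is $O(\log n)$, uniformly in temperature and fields.

## 1 Introduction

On a graph $G$ with $n$ vertices and $m$ edges, the Ising ferromagnet has partition function
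$$\mathcal Z=\sum_{s\in\{\pm1\}^n}\exp\Big(\sum_{uv\in E}J_{uv}s_us_v+\sum_vh_vs_v\Big),\qquad J_{uv}>0,\ h_v\ge0 .$$
Its standard deterministic estimate is the Bethe approximation $\mathcal Z_B$, the exponential of the maximum of the Bethe functional. Ruozzi [2] proved that $\mathcal Z_B\le\mathcal Z$. Koehler [3] proved that belief propagation (BP), started from the all-plus state, converges to a fixed point attaining this maximum. The remaining task is to certify, on a given graph, that $\mathcal Z$ is not much larger than $\mathcal Z_B$.

Saade, Krzakala and Zdeborová [1] did so at high temperature. In zero field, if $\rho(B)<1$, they showed that
$$\mathcal Z\le 2^n\det(I-B)^{-1/2}\prod_e\cosh J_e .\tag{1}$$
Their condition excludes the whole region where BP orders. They treat fields by adding a vertex joined to all others and imposing the condition on the enlarged graph. On large bounded-degree graphs with fixed couplings, this also excludes any fixed positive field.

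The results we know beyond this region are of a different kind. Dembo and Montanari [4] proved $\log(\mathcal Z/\mathcal Z_B)=o(n)$ along locally tree-like sequences. Finer information is available for random graphs [5], and for averages over large covers, where a non-backtracking determinant appears as an asymptotic correction [6]. The loop series [7] is exact but has exponentially many terms. For permanents, a sharp bound in terms of the girth was found recently [8]. We know of no determinant bound on $\mathcal Z/\mathcal Z_B$ for a given graph in the ordered phase.

We prove such a bound here. Counting walks, as in [1], cannot give it, because the walk sums diverge. Instead we maximize the violation of the bound over a family of weaker couplings. At a maximum, the even subgraphs of the high temperature expansion must be dense. By Griffiths' inequality, dense subgraphs damp the walks, and this contradicts their density.

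Three ingredients have precedents. The reduction to cubic graphs goes back to Fisher [9]. Griffiths' inequality is used to damp walks in random-walk representations of spin systems [10]. The form of the result was suggested by the quadratic bound on $\log\cosh$ of Jaakkola and Jordan [11], which gives a mean-field analogue.

### 1.1 Notations and definitions

Put $t_e=\tanh J_e$. An edge $e$ consists of two half-edges $i,i'$. The non-backtracking operator $B$ is indexed by directed edges. Its entry $(e,f)$ is $t_f$ if $f$ continues $e$ without reversing it, and $0$ otherwise. We write $\rho(B)$ for its spectral radius.

The **kernel** $K$ of $G$ is obtained in three steps.

1. Repeatedly delete vertices of degree one.
2. Replace each vertex of degree $d\ge4$ by any tree of $d-2$ trivalent vertices, with weight $1$ on the new edges.
3. Suppress each vertex of degree two, multiplying the weights of its two edges.

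If $G$ is connected and $\rho(B)>1$, then $G$ has at least two independent cycles. In that case $K$ is a connected cubic multigraph with $\hat m=3(m-n)$ edges and weights $t_e\in(0,1]$.

Throughout, $i,j,k$ denote the three half-edges at a vertex of $K$, in any order. The zero-field BP equations on $K$ are
$$x_i=t_e\,o_{i'},\qquad o_i=\frac{x_j+x_k}{1+p_i},\qquad p_i=x_jx_k .\tag{2}$$
When $\rho(B)>1$, iteration from $x\equiv1$ converges to a solution with all $x_i>0$ (section 3.1). Given a positive solution, define
$$t_e^*=\frac{t_e}{\sqrt{(1+p_i)(1+p_{i'})}},\qquad q_{ij}=\frac{x_j}{x_j+x_k},\qquad \delta=\min q_{ij}.$$
Let $B_*$ be the non-backtracking operator of $K$ with weights $t^*$. It is similar to the transition matrix of the **BP walk**, which leaves a vertex through $j$ with probability $q_{ij}$ after entering through $i$. In particular $\rho(B_*)=1$.

### 1.2 Assumptions

We assume only that $G$ is finite and simple, with positive couplings and nonnegative fields. Since $\mathcal Z$ and $\mathcal Z_B$ factorize over components, we take $G$ connected.

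### 1.3 Algorithm

When $\rho(B)>1$, the bound is computed as follows.

1. Run BP on $G$ from the all-plus state to obtain $\mathcal Z_B$.
2. Build $K$, solve (2), and form $B_*$ and $\delta$.
3. Evaluate (4) below for any $z\in(0,1)$, for instance $z=1-1/\hat m$.

As in [1], the Ihara–Bass formula turns the determinant into that of a Bethe Hessian.

## 2 Main results

### 2.1 Bound on the partition function

**Theorem 2.1.** *Let the couplings be positive, the fields nonnegative, and $0<z<1$.*

*(a) If $\rho(B)\le1$, then*
$$1\le \mathcal Z/\mathcal Z_B\le z^{-m/2}\det(I-zB)^{-1/2},\tag{3}$$
*and $z=1$ is allowed when $\rho(B)<1$.*

*(b) If $\rho(B)>1$, then for any kernel and any positive solution of (2),*
$$1\le \mathcal Z/\mathcal Z_B\le z^{-\hat m/2}\det(I-zB_*)^{-\nu/2},\qquad \nu=(10/\delta)^8 .\tag{4}$$

The right-hand sides do not depend on the fields. Part (a) is a short extension of (1), and the main result is part (b).

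The exponent is bounded independently of $n$ in the following two cases.

- On a $d$-regular graph with uniform couplings, $\delta\ge1/d$ at every temperature. Indeed, for the uniform BP solution on $G$, the messages on $K$ are $\tanh(ru)$ with a common $u>0$ and $1\le r\le d-1$.
- If $G$ has minimum degree at least three and all $t_e\ge t_0>1/2$, then $\delta\ge\frac12\sqrt{2t_0-1}$ for the maximal solution. Indeed, the constant $\sqrt{2t_0-1}$ is a subsolution of (2).

The constant in $\nu$ is not optimized, so (4) is useful for the order of the error and not numerically. On very inhomogeneous graphs $\delta$ may tend to zero with $n$, and we do not know whether $\nu$ can be taken universal. We do not extend the two-point bounds of [1].

### 2.2 Logarithmic error

The trace $\operatorname{Tr}B_*^l$ is the sum, over directed edges, of the probability that the BP walk is back at its starting edge at time $l$.

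**Corollary 2.2.** *If $\rho(B)>1$ and $\operatorname{Tr}B_*^l\le T$ for all $l\ge1$, then $\mathcal Z/\mathcal Z_B\le2\,\hat m^{\nu T/2}$.*

*Proof.* Take $z=1-1/\hat m$ and use $-\log\det(I-zB_*)=\sum_l z^l\operatorname{Tr}B_*^l/l$. ∎

**Corollary 2.3.** *Let $G$ be a connected cubic graph with $\tau(G)$ spanning trees. For every uniform coupling and all nonnegative fields,*
$$1\le \frac{\mathcal Z}{\mathcal Z_B}\le3\left(\frac{e\,(4/\sqrt3)^n}{\tau(G)}\right)^{\nu/2},\qquad\nu=20^8 .$$

*Proof.* For $t>1/2$, equation (2) has the solution $x^2=2t-1$, so $t^*=\delta=1/2$. Let $3=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ be the adjacency eigenvalues. The Ihara–Bass formula and the matrix-tree theorem give
$$\det(I-zB_*)=\Big(1-\frac{z^2}4\Big)^{n/2}\prod_{a=1}^n\Big[\frac z2(3-\lambda_a)+(1-z)\Big(1-\frac z2\Big)\Big]\ge\Big(\frac{\sqrt3}4\Big)^nz^{n-1}(1-z)\,n\,\tau(G).$$
Take $z=1-1/n$, so that $z^{n-1}\ge1/e$ and $z^{-3n/4}\le3$. For $t\le1/2$ use (3), whose determinant factor is at least $1$ and is largest at $t=1/2$. ∎

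For a uniformly random cubic graph, $(4/\sqrt3)^n/\tau(G)=O(n)$ in probability [12]. Thus a single determinant, computed from the graph alone, certifies $\log(\mathcal Z/\mathcal Z_B)=O(\log n)$ at all temperatures and nonnegative fields.

### 2.3 Relation to belief propagation

Let $\mu_v$ be the BP magnetization at the maximal fixed point.

**Corollary 2.4.** *In a uniform field $h$, the integral*
$$\int_0^\infty\sum_v\big|\mu_v(h)-\langle s_v\rangle_h\big|\,dh$$
*is at most the logarithm of the right-hand side of (3) or (4), whichever applies.*

## 3 Proofs

### 3.1 High temperature expansion and reductions

For a set of edges $F$, let $\partial F$ be its set of odd-degree vertices and let $t^F=\prod_{e\in F}t_e$. In zero field,
$$\mathcal Z=2^n\,Y(t)\prod_e\cosh J_e,\qquad Y(t)=\sum_{\partial F=\emptyset}t^F,\qquad\langle s_A\rangle=\frac1{Y(t)}\sum_{\partial F=A}t^F .$$
We use Griffiths' inequalities [13]: $\langle s_A\rangle\ge0$ and $\langle s_As_{A'}\rangle\ge\langle s_A\rangle\langle s_{A'}\rangle$. By continuity they hold for all weights in $[0,1]$.

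Give each even subgraph $F$ the probability $t^F/Y$, and put $\pi_e=\mathbb P(e\in F)=\partial\log Y/\partial\log t_e$. Then $\pi_e=t_ec/(1+t_ec)$, where $c\in[0,1]$ is the correlation of the ends of $e$ once $e$ is deleted. Hence
$$\pi_e\le\frac{t_e}{1+t_e}\le\frac12,\qquad Y(t)\le z^{-|E|/2}\,Y(zt).\tag{5}$$

**Removing the fields.** We use a cavity inequality from [14], in the form given in [15, Lemma 2.1]. We repeat its proof for non-uniform parameters.

Let $H$ be a subgraph containing the edge $uv$, and let $\langle\cdot\rangle'$ refer to $H-uv$. Then
$$\langle s_u\rangle_H=\frac{\langle s_u\rangle'+t_{uv}\langle s_v\rangle'}{1+t_{uv}\langle s_us_v\rangle'} .$$
Griffiths' inequalities therefore give
$$\operatorname{atanh}\langle s_u\rangle_H\le\operatorname{atanh}\langle s_u\rangle'+\operatorname{atanh}\big(t_{uv}\langle s_v\rangle_{G-uv}\big).$$
Removing the edges at $u$ one by one shows that the numbers $\langle s_u\rangle_{G-uv}$ form a subsolution of BP. So they lie below the maximal fixed point, and the same inequality gives $\langle s_u\rangle\le\mu_u$.

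The function $\theta\mapsto\log\mathcal Z_B(\theta h)$ is a maximum of affine functions. By [3], $\sum_vh_v\mu_v(\theta h)$ is a subgradient of it. Therefore
$$\log\frac{\mathcal Z(0)}{\mathcal Z_B(0)}-\log\frac{\mathcal Z(h)}{\mathcal Z_B(h)}=\int_0^1\sum_vh_v\big(\mu_v-\langle s_v\rangle\big)(\theta h)\,d\theta\ \ge0.\tag{6}$$
It thus suffices to prove the upper bounds of Theorem 2.1 in zero field. Corollary 2.4 then follows from (6) and $\mathcal Z\ge\mathcal Z_B$.

Part (a) follows from (5), from (1) applied to $zt$, and from the paramagnetic lower bound $\mathcal Z_B\ge2^n\prod_e\cosh J_e$. From now on $\rho(B)>1$ and $h=0$.

**Passing to the kernel.** Every BP fixed point satisfies $\mathcal Z_B\ge2^n\,Y_B\prod_e\cosh J_e$ [16], where
$$Y_B=\prod_v\frac{\prod_{i\ni v}(1+x_i)+\prod_{i\ni v}(1-x_i)}{2}\ \prod_{e=\{i,i'\}}\frac1{1+t_eo_io_{i'}} .$$
Here $x_i$ is the incoming message on the half-edge $i$, and $o_i$ is the outgoing cavity magnetization.

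The three operations defining $K$ preserve $Y$. They also preserve fixed points and their value $Y_B$:

- A pendant tree sends the message zero and contributes a factor one.
- Splitting a vertex creates the same extra factor once in the numerator and once in the denominator.
- The factor of a degree-two vertex cancels that of one adjacent edge.

Closed non-backtracking walks keep their weights, and their lengths change by bounded factors. So the operator of $K$ also has spectral radius greater than one.

This operator is the linearization of (2) at zero, so a small multiple of its Perron vector is a subsolution. The monotone iteration from $x\equiv1$ therefore has a nonzero limit. Positivity propagates along non-backtracking walks, which are irreducible on a connected cubic multigraph, so the limit is positive.

We now work on $K$. By (5), part (b) reduces to
$$\log Y(zt)\le\log Y_B-\frac\nu2\log\det(I-zB_*).\tag{7}$$

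### 3.2 Turn matrices

Let $r$ be a nonnegative $3\times3$ matrix with zero diagonal and row sums at most one. The symmetric matrix $(\sqrt{r_{ij}r_{ji}})$ has norm at most one, because
$$2\sqrt{r_{ij}r_{ji}}\,|y_iy_j|\le r_{ij}y_i^2+r_{ji}y_j^2 .$$
A **turn matrix** is a matrix indexed by half-edges, with one such block for each vertex. Our reference turn matrix is
$$S_{ij}=\sqrt{q_{ij}q_{ji}}=b_ib_j,\qquad b_i=\sqrt{\frac{x_i}{x_j+x_k}} .$$
By (2), $t_e^*=b_ib_{i'}$.

For parameters $z_e\in[0,z]$, let $W$ be the matrix with $W_{ii'}=W_{i'i}=z_e$ for $e=\{i,i'\}$ and all other entries zero. Define
$$\Lambda=-\tfrac12\log\det(I-WS)\ge0,\qquad\mathcal G=S(I-WS)^{-1},\qquad\ell_e=z_e\frac{\partial\Lambda}{\partial z_e}=z_e\mathcal G_{ii'} .$$
If all $z_e=z$, then $\det(I-WS)=\det(I-zB_*)$, since both expand over the same closed walks.

Let $W^e$ be $W$ with $z_e$ set to zero. For a turn matrix $\sigma$, put $V^\sigma=\sigma(I-W^e\sigma)^{-1}$. This symmetric matrix sums the weights of non-backtracking walks that do not cross $e$. Clearly $V^S\le\mathcal G$ entrywise.

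**Lemma 3.1.** *(i) The entries of $V^\sigma$ indexed by the half-edges of $e$ are at most one.*

*(ii) $\max_i\mathcal G_{ii}\le\delta^{-2}\max_e\ell_e$.*

*Proof.* (i) Let $\Pi$ project onto the two half-edges of $e$. Take $u=\Pi u$ and $y=(I-W^e\sigma)^{-1}u$. Then $y=u+W^e\sigma y$ is an orthogonal decomposition, so
$$\|\sigma y\|^2\le\|y\|^2\le\|u\|^2+\|(I-\Pi)\sigma y\|^2 .$$
Hence $\|\Pi V^\sigma u\|=\|\Pi\sigma y\|\le\|u\|$.

(ii) Put $X=W+W\mathcal GW$, so that $\mathcal G=S+SXS$ and $\mathcal GW=SX$. Let $R=\max_i\mathcal G_{ii}$. Then $X_{jj}\le R$. Also $S_{jk}X_{kj}\le(SX)_{jj}=\ell_f$, where $f$ is the edge containing $j$. Thus
$$\mathcal G_{ii}=S_{ij}^2X_{jj}+S_{ik}^2X_{kk}+2b_i^2S_{jk}X_{jk}\le(1-\delta)R+\delta^{-1}\max_f\ell_f .$$
Here we used $S_{ij}^2\le(1-\delta)q_{ij}$, and $b_i^2\le1/(2\delta)$, which holds because $x_j,x_k\ge\delta x_i$. Maximizing over $i$ proves the claim. ∎

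### 3.3 A self-consistent bound on edge densities

At a vertex, a random even subgraph uses either no half-edge or exactly two. Let $P_0$ be the probability that it uses none, and $P_k$ the probability that it uses $i$ and $j$. Then
$$\pi_i=P_j+P_k,\qquad1-\pi_i=P_0+P_i,\qquad P_0=1-\tfrac12(\pi_i+\pi_j+\pi_k).$$
We use these formulas for every $P=(P_1,P_2,P_3)$ in the convex set $\mathcal D=\{P\ge0:\text{ all }\pi_i\le1/2\}$. On this set $P_0\ge1/4$. Define the damping factor
$$\omega_k(P)=\frac{P_0}{\sqrt{(1-\pi_i)(1-\pi_j)}} .$$
On $\mathcal D$ it is nonincreasing in each of $\pi_i,\pi_j,\pi_k$. Indeed,
$$\frac{\partial\log\omega_k}{\partial\pi_k}=-\frac1{2P_0}<0,\qquad\frac{\partial\log\omega_k}{\partial\pi_i}=-\frac1{2P_0}+\frac1{2(1-\pi_i)}\le0 .$$

**Lemma 3.2.** *Let $a_i\ge0$ satisfy $a_ia_{i'}\le1$ on each edge. Let $P$ and $\pi$ refer to the weights $w_e=z_ea_ia_{i'}$. Suppose that a turn matrix $\sigma$ satisfies $a_ia_j\omega_k(P)\le\sigma_{ij}$ at every vertex. Then for every edge $e=\{c,c'\}$,*
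$$\pi_e\le z_eV^\sigma_{cc'}+\max\big(V^\sigma_{cc},V^\sigma_{c'c'}\big).$$

*Proof.* We may assume $w_e>0$ and, after relabelling, $a_c\le1$. Subdivide $e$ by a new vertex $*$, with weight $1$ on the side of $c$ and weight $w_e$ on the side of $c'$. This changes neither $Y$ nor $P$.

For a half-edge $i$ at a vertex $v\ne*$, consider the subgraphs with $\partial F=\{*,v\}$. Let $N_i$ be the total weight of those that use $i$, and $O_i$ the total weight of those that do not, both divided by $Y$. Removing one edge from $F$ gives
$$N_i=w_fO_{i'}\quad(f=\{i,i'\}\ne e),\qquad N_c=1-\pi_e,\qquad N_{c'}=w_e(1-\pi_e),\qquad\pi_e=w_eO_{c'} .$$

Such a subgraph uses one or three half-edges at $v$. Let $\xi_j$ be the normalized weight of those using only $j$, and $\xi$ that of those using all three. Then $O_i=\xi_j+\xi_k$ and $N_j=\xi_j+\xi$.

Cut $v$ into three leaves, with spins $s_i,s_j,s_k$. In the resulting model, $\xi_j$ and $\xi$ are proportional to $\langle s_js_*\rangle$ and $\langle s_is_js_ks_*\rangle$, with the same constant. Moreover $P_j/P_0=\langle s_is_k\rangle$. Griffiths' inequality gives $\xi\ge\xi_jP_j/P_0$, and hence
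$$O_i\le\sum_{j\ne i}\frac{P_0}{1-\pi_j}\,N_j .\tag{8}$$

Put $y_i=a_iO_i/\sqrt{1-\pi_i}$. Let $u$ be supported on $e$, with
$$u_c=\frac{\sqrt{1-\pi_e}}{a_c},\qquad u_{c'}=\frac{w_e\sqrt{1-\pi_e}}{a_{c'}} .$$
Then $N_j=a_j\sqrt{1-\pi_j}\,(u+W^ey)_j$ for every $j$, so (8) gives $y\le\sigma(u+W^ey)$. Since $\|\sigma W^e\|\le z<1$, iteration yields $y\le V^\sigma u$. Therefore
$$\pi_e=\frac{w_e\sqrt{1-\pi_e}}{a_{c'}}\,y_{c'}\le(1-\pi_e)\big(z_eV^\sigma_{c'c}+z_e^2a_c^2V^\sigma_{c'c'}\big).\qquad∎$$

### 3.4 A potential at each vertex

Set
$$L=2+\log\frac1\delta,\qquad\gamma=\frac1{4L},\qquad\varepsilon(\pi)=\frac23(2\pi)^\gamma .$$
At a given vertex, define continuous functions on $\mathcal D$ by
$$U(P)=-P_0\log P_0+\frac12\sum_i(1-\pi_i)\log(1-\pi_i),$$
$$D_i(P)=P_k\log\frac{P_k}{\pi_iq_{ij}}+P_j\log\frac{P_j}{\pi_iq_{ik}},\qquad\Phi=U-\frac12\sum_i\varepsilon(\pi_i)D_i .$$
Note that $\partial U/\partial P_k=\log\omega_k$. The function $U$ is not concave, and the second term of $\Phi$ repairs this. It is important that $\varepsilon$ tends to zero at low density. For $g\in\mathbb R^3$ put
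$$C_v(g)=\max_{P\in\mathcal D}\Big[\Phi(P)+\sum_i\pi_ig_i\Big]\ge0,\qquad g_i^*=\tfrac12\log(1+p_i).$$

**Lemma 3.3.** *(i) $\Phi$ is concave on $\mathcal D$.*

*(ii) $\sum_vC_v(g^*)=\log Y_B$.*

*(iii) Let $\hat P$ be a maximizer in $C_v(g)$ with all $\hat\pi_i\le M$, where $0<M<1/2$. Put $\alpha=\frac45(2M)^\gamma$. Then there is a nonnegative matrix $r$, with zero diagonal and row sums at most one, such that*
$$b_ib_je^{g_i+g_j}\,\omega_k(\hat P)\le S_{ij}^{1-\alpha}\big(\sqrt{r_{ij}r_{ji}}\big)^{\alpha}.\tag{9}$$

*Proof.* We use the functions
$$\varphi(s)=se^s-e^s+1,\qquad\psi(s)=\theta e^s+1-\theta-e^{\theta s},\qquad\theta=\tfrac56 .$$
For $s\le\log(1/\delta)$ they satisfy
$$s^2e^s\le L\,\varphi(s),\qquad\psi(s)\ge\theta\gamma\,\varphi(s).\tag{10}$$
For $s\le0$, the first inequality follows from $\varphi(s)=\int_0^sue^u\,du\ge s^2e^s/2$. For $s>0$ it follows from $e^{-s}\ge(2-s)/(2+s)$, which gives $\varphi(s)\ge s^2e^s/(2+s)$. For the second, note that $\varphi(0)=\psi(0)=0$, that $\varphi'(s)$ has the sign of $s$, and that
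$$\frac{\psi'(s)}{\varphi'(s)}=\theta\,\frac{1-e^{-s/6}}s\ge\frac{\theta}{6+\max(s,0)}\ge\theta\gamma .$$

For $P>0$ write $s_{ij}=\log(P_k/(\pi_iq_{ij}))$. Then
$$s_{ij}\le\log(1/\delta),\qquad\sum_jq_{ij}e^{s_{ij}}=1,\qquad D_i=\pi_i\sum_jq_{ij}\varphi(s_{ij}).$$

**(i)** Differentiate along a line through a point $P>0$, writing the velocities as $P_af_a$ for $a=0,\dots,3$. Thus $\sum_aP_af_a=0$. Put $A_i=P_jP_k(f_j-f_k)^2/\pi_i$. We have
$$U''=-P_0f_0^2+\frac12\sum_k\frac{(P_0f_0+P_kf_k)^2}{P_0+P_k}.$$
Each fraction equals $P_0f_0^2+P_kf_k^2-P_0P_k(f_0-f_k)^2/(P_0+P_k)$, and $P_0+P_k\le1$. Using $\sum_aP_af_a^2=\sum_{a<b}P_aP_b(f_a-f_b)^2$, we obtain
$$U''\le\frac12\Big[\sum_{a=0}^3P_af_a^2-\sum_kP_0P_k(f_0-f_k)^2\Big]=\frac12\sum_i\pi_iA_i .$$

Now fix $i$, and put
$$\bar f=\frac{P_jf_j+P_kf_k}{\pi_i},\qquad\Delta=P_k(f_k-\bar f)s_{ij}+P_j(f_j-\bar f)s_{ik} .$$
Then $D_i'=\bar fD_i+\Delta$ and $D_i''=A_i$, so
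$$\big(\varepsilon(\pi_i)D_i\big)''=\varepsilon(\pi_i)\big[A_i+2\gamma\bar f\Delta+\gamma(1+\gamma)\bar f^2D_i\big].$$
By Cauchy–Schwarz and (10), $\Delta^2\le A_i(P_ks_{ij}^2+P_js_{ik}^2)\le LA_iD_i$. Hence $2|\bar f\Delta|\le\bar f^2D_i+LA_i$, and
$$\big(\varepsilon(\pi_i)D_i\big)''\ge\tfrac34\varepsilon(\pi_i)A_i=\tfrac12(2\pi_i)^\gamma A_i\ge\pi_iA_i .$$
Thus $\Phi''\le0$. Concavity extends to the boundary by continuity.

**(ii)** Let $P_k^*=p_k/(1+p_1+p_2+p_3)$. This point lies in $\mathcal D$, because $x_i(x_j+x_k)\le1+x_jx_k$. At $P^*$ all $s_{ij}$ vanish and $\log\omega_k=-g_i^*-g_j^*$. So $P^*$ is stationary for $g=g^*$, and by (i) it is a maximizer. Its value is
$$C_v(g^*)=-\log P_0^*+\frac12\sum_i\log(1-\pi_i^*).$$
The vertex factor in $Y_B$ is $1/P_0^*$. At either end of an edge, $1+t_eo_io_{i'}=1+x_io_i=1/(1-\pi_i^*)$. Summing over vertices proves (ii).

The last identity also shows $\pi_i^*=\pi_{i'}^*$. Since $S_{ij}=q_{ij}\sqrt{\pi_i^*/\pi_j^*}$, this gives the similarity stated in section 1.1.

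**(iii)** Suppose first that $\hat P=0$. Along each coordinate axis $\Phi(P)=o(P_k)$, so maximality forces $g_i+g_j\le0$. Then (9) holds with $r=q$.

Suppose next that $\hat P\ne0$. Then all its coordinates are positive. Indeed, if $\hat P_k=0$, then $\hat\pi_i>0$ or $\hat\pi_j>0$. Increasing $P_k$ by a small $u$ is feasible, and raises the objective by at least a positive multiple of $u\log(1/u)$.

So $\hat P$ is interior and stationary. With $\kappa_i=D_i/\hat\pi_i$, stationarity in $P_k$ reads
$$b_ib_je^{g_i+g_j}\omega_k(\hat P)=\sqrt{u_{ij}u_{ji}},\qquad u_{ij}=q_{ij}\exp\big[\varepsilon(\hat\pi_i)(s_{ij}+\gamma\kappa_i)\big].$$
By (10),
$$\sum_jq_{ij}e^{\theta s_{ij}}=1-\sum_jq_{ij}\psi(s_{ij})\le1-\theta\gamma\kappa_i\le e^{-\theta\gamma\kappa_i}.$$
Thus the convex function $\beta\mapsto\sum_jq_{ij}e^{\beta(s_{ij}+\gamma\kappa_i)}$ is at most one at $\beta=0$ and at $\beta=\theta$, and hence on $[0,\theta]$. Since $\beta_i=\varepsilon(\hat\pi_i)/\alpha\le\theta$, we may take $r_{ij}=q_{ij}e^{\beta_i(s_{ij}+\gamma\kappa_i)}$. Then $u_{ij}=q_{ij}^{1-\alpha}r_{ij}^\alpha$, which gives (9). ∎

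### 3.5 Proof of Theorem 2.1(b)

Consider parameters $g_i\le g_i^*$ and $0<z_e\le z$, and put
$$a_i=b_ie^{g_i},\qquad w_e=z_ea_ia_{i'},\qquad\mathcal F=\log Y(w)-\sum_vC_v(g)-\nu\Lambda .$$
At $g=g^*$ we have $a_ia_{i'}=t_e$. So $a_ia_{i'}\le1$ and $w\le zt$ throughout the domain. Let $\mathcal F^*$ be the value of $\mathcal F$ at the corner $g=g^*$, $z_e\equiv z$. By Lemma 3.3(ii), inequality (7) is the statement $\mathcal F^*\le0$.

**Step 1: optimality conditions.** For small $\eta>0$, maximize
$$\mathcal F+\eta\Big(\sum_ig_i+\sum_e\log z_e\Big).$$
The maximum is attained, because $\mathcal F$ is continuous and bounded above. The added term is largest at the corner, so at the maximizer
$$\mathcal F^*\le\mathcal F\le\log Y(w).\tag{11}$$

Let $P$ and $\pi$ be the probabilities for the weights $w$ at the maximizer. Decreasing $\log z_e$ is always feasible, so
$$\nu\ell_e\le\pi_e+\eta\qquad\text{for every }e.\tag{12}$$

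At a vertex $v$, moving $g$ in a direction $-u$ with $u\ge0$ is also feasible. The formula for the directional derivative of a maximum gives
$$\min_{\hat P}\ \hat\pi\cdot u\le\sum_i(\pi_i+\eta)u_i ,$$
where $\hat P$ ranges over the maximizers in $C_v(g)$. By Lemma 3.3(i) these form a compact convex set. By separation, a single maximizer satisfies
$$\hat\pi_i\le\pi_i+\eta\qquad(i=1,2,3).\tag{13}$$
By (5), $\max_e\pi_e\le z/(1+z)<1/2$. For small $\eta$, Lemma 3.3(iii) therefore applies at every vertex, with $\max_e\pi_e+\eta$ in place of $M$.

**Step 2: the limit.** The quantities $a$, $z_e$, $\hat P$ and $r$ lie in compact sets. Let $\eta\to0$ along a subsequence on which they converge, and keep the same notation for the limits. Then $\mathcal F^*\le\log Y(w)$, and (12) and (13) hold with $\eta=0$.

Put $M=\max_e\pi_e$. If $M=0$, only the empty subgraph has positive weight. Then $Y(w)=1$, and (11) gives $\mathcal F^*\le0$. It remains to exclude $M>0$.

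**Step 3: the contradiction.** Suppose $M>0$, and put $\alpha=\frac45(2M)^\gamma$. Inequality (9) passes to the limit. Together with (13) and the monotonicity of $\omega_k$, it gives
$$a_ia_j\omega_k(P)\le a_ia_j\omega_k(\hat P)\le\sigma_{ij}:=S_{ij}^{1-\alpha}\tilde S_{ij}^{\,\alpha},$$
where $\tilde S_{ij}=\sqrt{r_{ij}r_{ji}}$ is a turn matrix. The matrix $\sigma$ is also a turn matrix, because $q^{1-\alpha}r^\alpha$ has row sums at most one.

Choose $e=\{c,c'\}$ with $\pi_e=M$. Apply Hölder's inequality to the sum over walks, and then Lemma 3.1(i). For $i,j\in\{c,c'\}$ this gives
$$V^\sigma_{ij}\le(V^S_{ij})^{1-\alpha}(V^{\tilde S}_{ij})^\alpha\le\mathcal G_{ij}^{1-\alpha}.$$
By (12), every $\ell_f$ is at most $M/\nu$. Lemmas 3.2 and 3.1(ii) now yield
$$M\le\ell_e^{1-\alpha}+\big(\max_i\mathcal G_{ii}\big)^{1-\alpha}\le2\Big(\frac M{\nu\delta^2}\Big)^{1-\alpha}.$$

Since $\alpha\le4/5$, it follows that $\nu\delta^2\le32\,M^{-5\alpha}$. Put $y=2M\le1$ and use $y^\gamma\log(1/y)\le1/(e\gamma)$. Then
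$$M^{-5\alpha}=\exp\big(4y^\gamma\log(2/y)\big)\le16\,e^{4/(e\gamma)}\le16\,e^{6L}=16\,e^{12}\delta^{-6}.$$
Hence $\nu\le512\,e^{12}\delta^{-8}<10^8\delta^{-8}$, contrary to the definition of $\nu$.

So $M=0$, which proves (7) and the upper bound in (4). The lower bounds in (3) and (4) are Ruozzi's theorem [2]. ∎

## References

[1] A. Saade, F. Krzakala, L. Zdeborová, *Spectral bounds for the Ising ferromagnet on an arbitrary given graph*, arXiv:1609.08269.

[2] N. Ruozzi, *The Bethe partition function of log-supermodular graphical models*, arXiv:1202.6035.

[3] F. Koehler, *Fast convergence of belief propagation to global optima: beyond correlation decay*, arXiv:1905.09992.

[4] A. Dembo, A. Montanari, *Ising models on locally tree-like graphs*, arXiv:0804.4726.

[5] A. Coja-Oghlan, D. Kaaser, M. Rolvien, P. Zakharov, K. Zampetakis, *Fluctuations of the Ising free energy on Erdős–Rényi graphs*, arXiv:2601.08590.

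[6] R. Mori, *New understanding of the Bethe approximation and the replica method*, arXiv:1303.2168.

[7] M. Chertkov, V. Chernyak, *Loop series for discrete statistical models on graphs*, J. Stat. Mech. (2006) P06009.

[8] D. Dong, V. Jain, *Optimal girth-dependent bounds for the Bethe approximation of the permanent*, arXiv:2609.02017.

[9] M. E. Fisher, *On the dimer solution of planar Ising models*, J. Math. Phys. 7 (1966) 1776.

[10] D. Brydges, J. Fröhlich, T. Spencer, *The random walk representation of classical spin systems and correlation inequalities*, Commun. Math. Phys. 83 (1982) 123.

[11] T. Jaakkola, M. Jordan, *Bayesian parameter estimation via variational methods*, Stat. Comput. 10 (2000) 25.

[12] C. Greenhill, M. Kwan, D. Wind, *On the number of spanning trees in random regular graphs*, arXiv:1309.6710.

[13] D. Kelly, S. Sherman, *General Griffiths' inequalities on correlations in Ising ferromagnets*, J. Math. Phys. 9 (1968) 466.

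[14] C. Carlson, E. Davies, A. Kolla, W. Perkins, *Computational thresholds for the fixed-magnetization Ising model*, STOC 2022.

[15] Y. R. Pei, *Critical and near-critical influence bounds for ferromagnetic Ising models*, arXiv:2609.20866.

[16] J. Yedidia, W. Freeman, Y. Weiss, *Constructing free-energy approximations and generalized belief propagation algorithms*, IEEE Trans. Inf. Theory 51 (2005) 2282.
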